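# A short proof that DT-operators have non-microstates free entropy dimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aagaard proved that every DT-operator $Z$ satisfies $\delta^*(Z)=2$. We give a short proof based on the free Wick formula and the comparison of projections in a finite von Neumann algebra. It needs no knowledge of the von Neumann algebra generated by $Z$, no Brown measures and no microstates. The same proof allows the diagonal part of $Z$ to be replaced by any upper triangular operator in an algebra free from the underlying semicircular element.

## 1. Introduction

### Definitions and statement

All von Neumann algebras carry a faithful normal tracial state $\tau$, and $\|x\|_2=\tau(x^*x)^{1/2}$.

Let $x_1,x_2$ be self-adjoint. Their *conjugate variables* are the vectors $\xi_k\in L^2(W^*(x_1,x_2))$ such that
$$\tau(\xi_k w)=\sum_{w=w'x_kw''}\tau(w')\tau(w'')$$
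for all words $w$ in $x_1,x_2$. The free Fisher information is $\Phi^*(x_1,x_2)=\|\xi_1\|_2^2+\|\xi_2\|_2^2$, or $\infty$ if these vectors do not exist [V1]. Let $S_1,S_2$ be free standard semicircular elements, free from $\{x_1,x_2\}$. One defines
$$\chi^*(x_1,x_2)=\log(2\pi e)+\frac12\int_0^\infty\Big(\frac{2}{1+r}-\Phi^*(x_1+\sqrt r S_1,\,x_2+\sqrt r S_2)\Big)\,dr,$$
$$\delta^*(x_1+ix_2)=2+\limsup_{s\downarrow0}\frac{\chi^*(x_1+\sqrt sS_1,\,x_2+\sqrt sS_2)}{|\log\sqrt s|}.$$

Let $\mathcal A$ be a tracial von Neumann algebra containing $L^\infty[0,1]$ as a unital subalgebra, on which $\tau$ is the Lebesgue integral. Throughout, $n\geq2$ is a power of $2$, and
$$p_i=1_{[(i-1)/n,\;i/n]},\qquad \pi_n(\xi)=\sum_{1\le i<j\le n}p_i\xi p_j .$$
On the $L^2$-space of any tracial algebra containing $\mathcal A$, the maps $\pi_n$ form an increasing sequence of orthogonal projections. Let $\pi$ be their strong limit. Call an operator $D$ *upper triangular* if $p_iDp_j=0$ for all $n$ and all $i>j$.

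Let $X$ be a standard semicircular element free from $\mathcal A$, and put $T=\pi(X)$. We use the standard model of Dykema and Haagerup [DH1, Lemma 4.1 and Theorem 4.4]:

> The operator $T$ is bounded. If $D\in L^\infty[0,1]$ has distribution $\mu$ and $c>0$, then $D+cT$ is a $\mathrm{DT}(\mu,c)$-operator.

Every compactly supported Borel probability measure $\mu$ on $\mathbb C$ is the distribution of such a $D$, and $\delta^*$ depends only on the $*$-distribution. So this model covers all DT-operators.

**Theorem.** *Let $D\in\mathcal A$ be upper triangular, let $c>0$, and put $Z=D+cT$. Then*
$$\lim_{s\downarrow0}\ s\,\Phi^*(\operatorname{Re}Z+\sqrt sS_1,\ \operatorname{Im}Z+\sqrt sS_2)=0\qquad\text{and}\qquad\delta^*(Z)=2 .$$
*In particular, $\delta^*(Z)=2$ for every $\mathrm{DT}(\mu,c)$-operator $Z$, for all $\mu$ and all $c>0$.*

### Previous proofs

The theorem for DT-operators is due to Aagaard [A]. I know of two routes to it in the literature.

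Aagaard's proof uses:

- the Dykema–Haagerup generation theorem $L^\infty[0,1]\subset W^*(T)$ [DH2], together with a special choice of $D$ for which $D\in W^*(Z)$;
- the facts $\|T\|=\sqrt e$ and $\ker T=0$, obtained in [DH1] by computing the distribution of $T^*T$;
- the characterizations of freeness and of conjugate variables by operator-valued cumulants, due to Nica, Shlyakhtenko and Speicher;
- a theorem of Ainsworth on affiliated subspaces, proved in an appendix using unbounded operators.

Dykema, Jung and Shlyakhtenko [DJS] proved the stronger statement that the microstates dimension of a DT-operator is $2$. This implies $\delta^*=2$ by the inequality $\chi\le\chi^*$ of Biane, Capitaine and Guionnet [BCG]. Their proof uses the Aagaard–Haagerup computation of the Brown measure of a circular perturbation of $T$, Śniady's regularization theorem, Jung's packing formula, and the integral formulas of Dyson and Selberg. Dykema and Tucci [DT] extended this method to other $L^\infty[0,1]$-circular operators. We make no claim about microstates here.

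### What is new

The proof below uses none of the results just listed. Besides the model and textbook facts, it uses only Voiculescu's variance bound [V1, Proposition 7.2],
$$\chi^*(x_1,x_2)\le\log\big(\pi e\,\tau(x_1^2+x_2^2)\big),\tag{1}$$
which gives the easy inequality $\delta^*\le2$. There are three simplifications.

1. A reflection symmetry replaces the computation of relative conjugate variables.
2. Our estimates hold with coefficients in all of $W^*(\mathcal A,X)$. We may therefore cut by the projections $p_i$ without knowing whether they lie in $W^*(Z)$. This removes the generation theorem and gives the extension to general $D$, which I have not found in the literature.
3. Injectivity of $Z\otimes1-1\otimes Z^{\rm op}$ follows from rotating one block superdiagonal and counting dimensions. This replaces the spectral analysis of $T$ and the theory of affiliated subspaces.

From [A] I keep the use of Voiculescu's liberation gradient [V2], its triangular truncation, and the idea of proving the injectivity above by comparing kernels along a circle. Collecting negligible directions in a bimodule is in the spirit of [A] and [S]. The reflection argument resembles Popa's malleable deformations.

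## 2. The Wick formula and block symmetries

Put $M=W^*(\mathcal A,X)$. Take $S_1,S_2$ free from $M$, and set
$$Y=\frac{S_1+iS_2}{\sqrt2},\qquad \widetilde M=W^*(M,Y),\qquad \mathcal G=\operatorname{span}\{X,Y,Y^*\}.$$
The elements $X,Y,Y^*$ form an orthonormal basis of $\mathcal G\subset L^2(\widetilde M)$.

We use the *free Wick formula* [NS, Lectures 8 and 14] in the following form. For $d_k\in\mathcal A$ and $g_k\in\mathcal G$, the moment $\tau(d_0g_1d_1\cdots g_md_m)$ is a sum over the non-crossing pairings of $g_1,\dots,g_m$. To evaluate a pairing, repeatedly contract paired neighbours by the rule
$$g\,d\,h\ \longmapsto\ \tau(gh)\,\tau(d)\qquad(g,h\in\mathcal G,\ d\in\mathcal A),$$
and take the trace of what remains.

The same formula holds with $M$ and $\operatorname{span}\{Y,Y^*\}$ in place of $\mathcal A$ and $\mathcal G$. Grouping the pairings by the partner of the first letter gives *integration by parts*:
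$$\tau(g\,z_1\cdots z_m)=\sum_{k=1}^m\tau(gz_k)\,\tau(z_1\cdots z_{k-1})\,\tau(z_{k+1}\cdots z_m)\tag{2}$$
for $g\in\operatorname{span}\{Y,Y^*\}$ and $z_k\in M+\operatorname{span}\{Y,Y^*\}$.

The first lemma is the free form of the unitary invariance of a complex Gaussian vector.

**Lemma 1.** *Fix $n$, and choose a unitary operator $u_{ij}$ on $\mathcal G$ for each $i<j$. There is a trace-preserving normal $*$-endomorphism $\sigma$ of $\widetilde M$ such that*
$$\sigma(p_igp_j)=p_i\,u_{ij}(g)\,p_j\qquad(i<j,\ g\in\mathcal G).$$
*It fixes $\mathcal A$ pointwise, and it fixes the diagonal blocks $p_igp_i$ and $p_iTp_i$.*

*Proof.* Put $u_{ii}=\mathrm{id}$ and $u_{ji}(g)=u_{ij}(g^*)^*$ for $i<j$. By unitarity, $\tau(u_{ij}(g)u_{ji}(h))=\tau(gh)$ for all $i,j$. The map
$$g\longmapsto\hat g=\sum_{i,j}p_i\,u_{ij}(g)\,p_j$$
is linear and preserves adjoints. For $d\in\mathcal A$, contracting $\hat g\,d\,\hat h$ gives
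$$\sum_{i,j,k,l}\tau\big(u_{ij}(g)u_{kl}(h)\big)\,\tau(p_jdp_k)\,p_ip_l=\tau(gh)\,\tau(d),$$
because only the terms with $k=j$ and $l=i$ survive.

By the Wick formula, substituting $\hat g$ for $g$ therefore preserves all joint moments of $\mathcal A$ and $\mathcal G$. This substitution defines $\sigma$. Since $\sigma$ is an $L^2$-isometry and an $\mathcal A$-bimodule map, it commutes with $\pi$. Hence it fixes $p_iTp_i=\pi(p_iXp_i)$. ∎

## 3. An injectivity lemma

Let $N=M\,\bar\otimes\,M^{\rm op}$ act on $L^2(N)$ by left multiplication.

**Lemma 2.** *The operator $R=Z\otimes1-1\otimes Z^{\rm op}$ is injective.*

*Proof.* Let $\kappa$ be the trace of the kernel projection of $R$. Fix $n$ and put
$$B=\sum_{i=1}^{n-1}p_iXp_{i+1}.$$
For $m\ge1$, each non-crossing pairing contributes $n^{-m-1}$ to $\tau((p_{i+1}Xp_iXp_{i+1})^m)$. Hence
$$\tau\big((B^*B)^m\big)=\Big(1-\frac1n\Big)\,\tau\big((X^2/n)^m\big)\qquad(m\ge1).$$
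The semicircle law has no atoms, so the kernel projection of $B$ has trace $1/n$.

For $|\lambda|=1$, apply Lemma 1 with $u_{i,i+1}=\lambda\,\mathrm{id}$ and $u_{ij}=\mathrm{id}$ for $j>i+1$. The resulting $\sigma$ maps $M$ into itself and sends $Z$ to $Z+c(\lambda-1)B$. Thus the kernel projection of
$$R_\lambda:=(\sigma\otimes\mathrm{id})(R)=R+c(\lambda-1)\,B\otimes1$$
also has trace $\kappa$. Let $q_\lambda\in N$ be the projection onto $\ker R_\lambda\cap(\ker(B\otimes1))^\perp$. The inequality $\tau(p\wedge q)\ge\tau(p)+\tau(q)-1$ gives
$$\tau(q_\lambda)\ge\kappa-1/n .$$

The ranges of the $q_\lambda$ are linearly independent, by the usual argument for eigenspaces. Suppose that $\xi_1+\dots+\xi_m=0$ is a shortest relation with $0\ne\xi_k\in\operatorname{ran}q_{\lambda_k}$ and distinct $\lambda_k$. Applying $R_{\lambda_1}$ shows that $\sum_{k\ge2}(\lambda_1-\lambda_k)\xi_k$ lies in $\ker(B\otimes1)$. This vector is also orthogonal to that kernel, so it is zero. We have found a shorter relation, a contradiction.

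For distinct $\lambda_1,\dots,\lambda_m$, the row $(q_{\lambda_1}\ \cdots\ q_{\lambda_m})$ is therefore injective on the range of $\operatorname{diag}(q_{\lambda_1},\dots,q_{\lambda_m})$. Its polar decomposition gives a row $v$ over $N$ with $v^*v=\operatorname{diag}(q_{\lambda_1},\dots,q_{\lambda_m})$ and $vv^*\le1$. Taking traces,
$$m(\kappa-1/n)\le\sum_{k=1}^m\tau(q_{\lambda_k})=\tau(vv^*)\le1 .$$
Since $m$ and $n$ can be arbitrarily large, $\kappa=0$. ∎

## 4. The main estimate

For $t>0$ put $Z_t=Z+tY$. Let $E_t$ be the orthogonal projection of $L^2(\widetilde M)$ onto $L^2(W^*(Z_t))$, that is, the conditional expectation.

**Proposition 3.** $\|E_t(Y)\|_2\to0$ *as* $t\downarrow0$.

*Proof.* Define
$$K=\Big\{\xi\in L^2(\widetilde M):\ \lim_{t\downarrow0}\|E_t(a\xi b)\|_2=0\ \text{ for all }a,b\in M\Big\}.$$
The maps $E_t$ are contractions that preserve adjoints. So $K$ is a closed $M$-bimodule, closed under adjoints. In particular $\pi(K)\subset K$. By $L^2$-approximation, it suffices to test the defining condition on $a,b$ in the $*$-algebra $M_0$ generated by $\mathcal A$ and $X$. We show that $Y\in K$.

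**Step 1: $\pi(Y)\in K$.**

Fix $n$. Let $\rho_t$ be the unitary reflection of $\mathcal G$ that negates $cY-tX$ and fixes $cX+tY$ and $Y^*$. These three vectors are mutually orthogonal. Let $\sigma_t$ be given by Lemma 1 with $u_{ij}=\rho_t$ for all $i<j$.

For $i<j$, the $(i,j)$ and $(j,i)$ blocks of $cT+tY$ are
$$p_i(cX+tY)p_j\qquad\text{and}\qquad t\,(p_iY^*p_j)^* .$$
The map $\sigma_t$ fixes these blocks, the diagonal blocks and $D$. Hence it fixes $Z_t$. It follows that $\tau(\sigma_t(x)w)=\tau(xw)$ for $x\in\widetilde M$ and $w\in W^*(Z_t)$. In other words, $E_t\sigma_t=E_t$.

As $t\downarrow0$ we have $\rho_t(X)\to X$ and $\rho_t(Y)\to-Y$, because $c>0$. So $\sigma_t(X)\to X$ and $\sigma_t(\pi_n(Y))\to-\pi_n(Y)$ in norm. For $x=a\,\pi_n(Y)\,b$ with $a,b\in M_0$, this gives
$$2\|E_t(x)\|_2=\|E_t(x+\sigma_t(x))\|_2\le\|x+\sigma_t(x)\|\longrightarrow0 .$$
Thus $\pi_n(Y)\in K$ for every $n$, and so $\pi(Y)\in K$.

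**Step 2: $J:=[Z,Y^*]+[Z^*,Y]\in K$.**

It suffices to prove the identity
$$E_t(aJb)=t\,E_t\big(\tau(b)a-\tau(a)b\big)\qquad(a,b\in M).\tag{3}$$
Let $w=z_1\cdots z_m$ be a word in the letters $Z_t,Z_t^*$, and put
$$F_k=\tau(bz_1\cdots z_k)\,\tau(z_{k+1}\cdots z_ma)\qquad(0\le k\le m).$$
Since $[Y,Y^*]+[Y^*,Y]=0$, we have $J=[Z_t,Y^*]+[Z_t^*,Y]$. Apply (2) to both terms of
$$\tau\big(a[Z_t,Y^*]b\,w\big)=\tau(Y^*\,bwa\,Z_t)-\tau(Y^*\,Z_t\,bwa).$$
Here $\tau(Y^*Z_t)=t$, while $\tau(Y^*Z_t^*)=\tau(Y^*a)=\tau(Y^*b)=0$.

Pairing $Y^*$ with the displayed $Z_t$ contributes $t\,\tau(bwa)$ to each term, and these contributions cancel. Pairing it with a letter $z_k=Z_t$ of $w$ contributes
$$t\,\tau(bz_1\cdots z_{k-1})\,\tau(z_{k+1}\cdots z_maz_k)-t\,\tau(z_kbz_1\cdots z_{k-1})\,\tau(z_{k+1}\cdots z_ma)=t(F_{k-1}-F_k).$$
In the same way, $[Z_t^*,Y]$ contributes $t(F_{k-1}-F_k)$ for each letter $z_k=Z_t^*$. The total telescopes:
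$$\tau(aJb\,w)=t(F_0-F_m)=t\,\tau\big((\tau(b)a-\tau(a)b)\,w\big).$$
The words $w$ span a dense subspace of $L^2(W^*(Z_t))$, so (3) follows.

**Step 3: $[Z,Y^*]\in K$.**

The element $Y^*-\pi_n(Y^*)-\pi_n(Y)^*=\sum_ip_iY^*p_i$ has $L^2$-norm $n^{-1/2}$. Hence $Y^*=\pi(Y^*)+\pi(Y)^*$. Put $W=[Z,\pi(Y^*)]$. By Step 1,
$$[Z,Y^*]-W=[Z,\pi(Y)^*]\in K.$$
Since $J=[Z,Y^*]-[Z,Y^*]^*$, Step 2 gives $W-W^*\in K$.

As $Z$ is upper triangular, $[Z,\pi_n(Y^*)]$ is strictly block upper triangular. So $\pi$ fixes it and annihilates its adjoint. Letting $n\to\infty$, we get $W=\pi(W-W^*)\in K$. Hence $[Z,Y^*]\in K$.

**Step 4: $Y\in K$.**

By the Wick formula, $a\otimes b^{\rm op}\mapsto aY^*b$ extends to an isometry $\iota:L^2(N)\to L^2(\widetilde M)$. By Step 3,
$$\iota\big((a\otimes b^{\rm op})R\big)=a\,[Z,Y^*]\,b\in K\qquad(a,b\in M).$$
The vectors $(a\otimes b^{\rm op})R$ span a dense subspace of $L^2(N)$. Indeed, a vector $\eta$ orthogonal to all of them satisfies $R\eta^*=0$, so it vanishes by Lemma 2. Therefore $Y^*=\iota(1)\in K$, and so $Y\in K$. ∎

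## 5. Proof of the theorem

For $s>0$ put $t=\sqrt{2s}$. The real and imaginary parts of $Z_t$ are $\operatorname{Re}Z+\sqrt sS_1$ and $\operatorname{Im}Z+\sqrt sS_2$. Write $\Phi^*_s$ and $\chi^*_s$ for the Fisher information and the entropy of this pair.

By (2), the conjugate variables of the pair are $s^{-1/2}E_t(S_1)$ and $s^{-1/2}E_t(S_2)$, as first observed in [V1]. Hence
$$s\,\Phi^*_s=\|E_t(S_1)\|_2^2+\|E_t(S_2)\|_2^2=2\|E_t(Y)\|_2^2\le2 .$$
Proposition 3 now gives $s\,\Phi^*_s\to0$, which is the first assertion.

Variances of free semicircular elements add, so
$$\chi^*_s=\log(2\pi e)+\frac12\int_s^\infty\Big(\frac2{1+r-s}-\Phi^*_r\Big)\,dr .$$
Let $s<1$. The part of the integral over $[1,\infty)$ is at least $\int_1^\infty\big(\frac2{1+r}-\frac2r\big)dr=-2\log2$. Together with (1), this yields
$$\log(\pi e)-\frac12\int_s^1\Phi^*_r\,dr\ \le\ \chi^*_s\ \le\ \log\big(\pi e\,(\|Z\|_2^2+2)\big).$$
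Since $\Phi^*_r=o(1/r)$ as $r\downarrow0$, the integral on the left is $o(|\log s|)$. Thus $\chi^*_s/|\log\sqrt s|\to0$, and $\delta^*(Z)=2$. ∎
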